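\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\jv}{\langle v\rangle}
\title[Diffusive limit for hard spheres among scatterers]{A short proof of the
diffusive limit for hard spheres among fixed scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Esposito, Garrido, Lebowitz and Marra proved that the hard-sphere Boltzmann
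equation with fixed scatterers converges, under diffusive scaling, to a local
Maxwellian whose density and temperature solve two diffusion equations. We give a
simpler, self-contained proof. It uses one Gronwall inequality and one scalar
convolution inequality, and needs no separate estimate of the hydrodynamic part
of the remainder. The gradients of the limiting solution need not be small.
\end{abstract}
\maketitle

\section{Introduction and results}

We consider a dilute gas of hard spheres moving among fixed random obstacles.
The obstacles exchange momentum with the gas, but no energy, so density and
temperature are the only hydrodynamic fields. Garrido and Lebowitz \cite{GL}
found formally the diffusion equations for these fields. Esposito, Garrido,
Lebowitz and Marra \cite{EGLM} then gave the only proof of the limit that we know
of. Our purpose is to prove their theorem by a shorter route.

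Let $\Omega$ be the unit torus in dimension three and fix $\alpha>0$. In
diffusive variables the distribution $F(t,x,v)$ obeys
\begin{equation}\label{main}
\pt_tF+\e^{-1}v\cdot\nabla F=\e^{-2}\big(Q_B(F,F)+\alpha Q_dF\big).
\end{equation}
With $v'=v-((v-w)\cdot\omega)\omega$ and $w'=w+((v-w)\cdot\omega)\omega$, the
hard-sphere operator is $Q_B(F,H)=Q^+(F,H)-\frac12(F\nu_H+H\nu_F)$, where
\begin{gather*}
Q^+(F,H)=\frac12\int_{\R^3}\int_{S^2}|(v-w)\cdot\omega|\,
\big(F(v')H(w')+F(w')H(v')\big)\,d\omega\,dw,\\
\nu_F(v)=2\pi\int_{\R^3}|v-w|F(w)\,dw .
\end{gather*}
The obstacles act through
\[
Q_dF=\int_{S^2}|v\cdot\omega|\,\big(F(v-2(v\cdot\omega)\omega)-F(v)\big)\,d\omega
=2\pi|v|(\Pi F-F),
\]
where $\Pi F(v)$ is the mean of $F$ over the sphere of radius $|v|$. The second
equality is the isotropy of scattering by a sphere. We put $a=2\pi\alpha$. A
solution of \eqref{main} is a Borel function that satisfies the equation in
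integrated form along the characteristics.

For $\rho,T>0$ set
\[
\mu=\rho(2\pi T)^{-3/2}e^{-|v|^2/2T},\qquad
\cL_BF=-2Q_B(\mu,F),\qquad \cL=\cL_B-\alpha Q_d .
\]
With $e=\frac32\rho T$ and $\chi=\frac{|v|^2}{2T}-\frac32$, the limiting
equations are
\begin{equation}\label{limit}
\begin{aligned}
\pt_t\rho&=\nabla\cdot\Big(H\frac{\nabla\rho}\rho+H'\frac{\nabla T}T\Big),\\
\pt_te&=\nabla\cdot\Big(T\big(H'+\tfrac32H\big)\frac{\nabla\rho}\rho
+T\big(H_1'+\tfrac32H'\big)\frac{\nabla T}T\Big),
\end{aligned}
\end{equation}
where
\[
H=\int v_1\cL^{-1}(v_1\mu)\,dv,\quad
H'=\int v_1\chi\,\cL^{-1}(v_1\mu)\,dv,\quad
H_1'=\int v_1\chi\,\cL^{-1}(v_1\chi\mu)\,dv .
\]
To a solution of \eqref{limit} we associate the truncated Hilbert expansion
\[
G=\mu+\e F_1+\e^2F_2+\e^3F_3,
\]
constructed in Section \ref{sec:exp}. The initial densities of mass and energy of
$F_1$ and of $F_2$ are arbitrary functions in $H^4(\Omega)$ and $H^3(\Omega)$,
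respectively. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega\times\R^3)$.

\begin{theorem}\label{thm}
Let $\bar t>0$ and let $(\rho,T)\in L^\infty(0,\bar t;H^6(\Omega))$ solve
\eqref{limit}. Suppose that, for some constant $T_M$,
\begin{equation}\label{TM}
\rho>0,\qquad T_M<T<2T_M\qquad\text{on }[0,\bar t]\times\Omega,
\end{equation}
and put $m(v)=e^{-|v|^2/4T_M}$. For every $C_0$ there are $c_0,\e_0,C>0$ with the
following property. If $\e\le\e_0$ and
\begin{equation}\label{data}
F(0)=G(0)+\e^{5/2}\sqrt{\mu(0)}\,f_0>0,\qquad
\|f_0\|_2\le c_0,\qquad \e^{3/2}\sqrt{\mu(0)}\,|f_0|\le C_0m,
\end{equation}
then \eqref{main} has a positive solution on $[0,\bar t]$ with
\[
|F-\mu|\le C\e\,m,\qquad \sup_{t\le\bar t}\|\mu^{-1/2}(F-\mu)\|_2\le C\e .
\]
\end{theorem}

This contains Theorem 1.1 of \cite{EGLM}. There the derivatives of $(\rho,T)$ of
order $1$ to $4$ in $(t,x)$ are assumed small in $L^\infty_tL^2_x$. Their
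smallness yields \eqref{TM}, and their finiteness yields the $H^6$ bound (Remark
\ref{rem:reg}). The conditions on $f_0$, which are specified in
\cite[Section 4.3]{EGLM}, are \eqref{data} with $C_0$ small and with an additional
polynomial weight. As in that paper, $f_0$ need not have any regularity.

\section{Strategy of the proof}

In \cite{EGLM} the remainder is built by an iteration in two norms, based on three
linear estimates. These are an energy inequality, a bound on the hydrodynamic part
obtained with the test functions of \cite{EGKM,EGKM1}, and a weighted $L^\infty$
bound taken from \cite{GJJ,EGKM1}. We dispense with the second estimate and with
the iteration in two norms, and prove two implications.

The first (Proposition \ref{prop:L2}) says that, while $F-\mu$ is pointwise
$O(\e)$, the $L^2$ norm of $F-G$ grows by at most a constant factor, up to an error
$O(\e^3)$. Each singular term of the energy identity either vanishes or contains
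the square root of the dissipation. Gronwall's lemma therefore suffices, and no
small gradient is required.

The second (Proposition \ref{prop:inf}) bounds $F-\mu$ pointwise by its mean square
over balls of radius $\e$. It concerns $F-\mu$ itself, so the expansion plays no
part in it. The gain term of $Q_d$ multiplies radial functions by $2\pi|v|$. It is
not compact, and the $L^\infty$ bounds known for $Q_B$ alone cannot simply be
quoted. We regard $Q_d$ as the generator of a random flight and follow one scalar
quantity, a weighted fourth power of $F-\mu$ integrated in $v$. It satisfies a
convolution inequality with a fixed integrable kernel. This replaces the usual
double Duhamel formula and its case analysis.

The two implications close because a ball of radius $\e$ has volume of order
$\e^3$ and $\e^{-3/2}\e^{5/2}=\e$.

Several ideas are borrowed. The expansion, the exponent $5/2$ and the cancellation
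by parity in the energy identity are those of \cite{EGLM}. The global Gaussian
weight goes back to Caflisch \cite{Caf}. The interplay of $L^2$ and $L^\infty$ is
due to Guo \cite{Guo}, and rests on a smoothing effect observed by Vidav
\cite{Vid}. Guo, Jang and Jiang \cite{GJJ} combined it with Gronwall's lemma and a
splitting of velocities for the Euler limit. A pointwise bound on the full
deviation from a global Maxwellian by an integral quantity appears in \cite{Guo2}.
Apart from classical formulas for the collision operator, we quote only two facts,
stated in Section \ref{sec:setup}: the spectral gap of $\cL_B$ and the solvability
of linear parabolic systems.

\section{The expansion}\label{sec:exp}

Let $\psi=(1,|v|^2/2)$ and $[F]=\int\psi F\,dv\in\R^2$, so that $[Q_B]=[Q_d]=0$.
We parametrize $\mu$ by $U=[\mu]=(\rho,e)$ and set
\[
\Sigma=\int\psi\otimes\psi\,\mu\,dv,\qquad \mu_V=\mu\,\psi\cdot\Sigma^{-1}V,\qquad
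\bP F=\mu_{[F]},\qquad F^\perp=F-\bP F .
\]
Then $[\mu_V]=V$, and $\pt\mu=\mu_{\pt U}$ for any derivative $\pt$ in $t$ or $x$.
The operator $\bP$ is the orthogonal projection of $L^2(\mu^{-1}dv)$ onto the
null space of $\cL$. We denote by $\cL^{-1}S$ the solution of $\cL F=S^\perp$,
$[F]=0$ (Lemma \ref{lem:inv}). It commutes with the orthogonal transformations of
$v$, and in particular preserves parity.

Define $F_n=\mu_{U_n}+\cL^{-1}S_n$ for $n=1,2,3$, where
\begin{gather*}
S_1=-v\cdot\nabla\mu,\qquad S_2=-\pt_t\mu-v\cdot\nabla F_1+Q_B(F_1,F_1),\\
S_3=-\pt_tF_1-v\cdot\nabla F_2+2Q_B(F_1,F_2).
\end{gather*}
We take $U_0=U$ and $U_3=0$, and require
\begin{equation}\label{cons}
\pt_tU_n+\nabla\cdot[vF_{n+1}]=0,\qquad n=0,1,2 .
\end{equation}
(A bounded $U_3\neq0$, as allowed in \cite{EGLM}, would only change $f_0$ by
$O(\e^{1/2})$.) By parity $[S_1]=0$, and \eqref{cons} gives $[S_2]=[S_3]=0$. Hence
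$\cL F_n=S_n$, and $G$ solves \eqref{main} with an additional source
\begin{equation}\label{res}
\cE=\e^2(\pt_tF_2+v\cdot\nabla F_3)+\e^3\pt_tF_3
-\sum_{\substack{1\le i,j\le3\\ i+j\ge4}}\e^{i+j-2}Q_B(F_i,F_j).
\end{equation}
By \eqref{cons} with $n=2$ and $U_3=0$, we have $[\cE]=0$.

Let us make \eqref{cons} explicit. By isotropy, the case $n=0$ is
\begin{equation}\label{U}
\pt_tU=\nabla\cdot(A\nabla U),\qquad A=\Theta\Sigma^{-1},\qquad
\Theta=\int v_1\psi\otimes\cL^{-1}(v_1\psi\mu)\,dv,
\end{equation}
which is \eqref{limit}. The matrix $\Theta$ is symmetric and positive definite, by
the symmetry of $\cL$ and \eqref{gap} below.

Only the odd part of $S_{n+1}$ contributes to $[vF_{n+1}]$, and $F_1^\perp$ is odd.
For $n=1,2$, the odd terms of $S_{n+1}$ that contain $U_n$ are
$-v\cdot\nabla\mu_{U_n}+2Q_B(F_1^\perp,\mu_{U_n})$. Therefore
\begin{equation}\label{Un}
\pt_tU_n=\nabla\cdot(A\nabla U_n+BU_n+g_n),\qquad n=1,2 .
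\end{equation}
Here $B$ is linear in $\nabla U$ with coefficients depending on $U$. Moreover
$g_1=0$, since $S_2$ has no other odd term, and $g_2$ depends only on $U$, $U_1$
and their derivatives.

\section{Proofs}

\subsection{General setup}\label{sec:setup}

Put $\jv=(1+|v|^2)^{1/2}$ and
\[
(F,H)=\int FH\mu^{-1}dv,\qquad \|F\|^2=(F,F),\qquad \|F\|_+^2=(\jv F,F).
\]
Let $X$ and $Y$ be the spaces of functions of $v$ with norms
$\|F/m\|_\infty$ and $\|F/(\jv m)\|_\infty$. Constants are independent of $\e$ and
uniform for $U$ in compact subsets of $\mathcal U=\{\rho>0,\ T_M<T<2T_M\}$.
Because $T>T_M$, the ratio $m^2/\mu$ decays like a Gaussian. Because $T<2T_M$, so
do $\mu/m$ and its derivatives in $U$. Since $m(v')m(w')=m(v)m(w)$,
\begin{equation}\label{bil}
\|Q^+(F,H)\|_Y+\|F\nu_H\|_Y\le C\|F\|_X\|H\|_X .
\end{equation}
We write
\[
\cL=J-K,\qquad J=\nu_\mu+a|v|(1-\Pi),\qquad KF=2Q^+(\mu,F)-\mu\nu_F .
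\]
The function $\nu_\mu$ is radial, and $2\nu_0\jv\le\nu_\mu\le C\jv$ for some
$\nu_0>0$.

The two quoted facts are the following.

\smallskip\noindent
(A) \cite{Gr}, \cite[Chapter 7]{CIP}. The operator $\cL_B$ is symmetric, its null
space is spanned by $\mu$, $v_i\mu$, $|v|^2\mu$, and $(F,\cL_BF)\ge c\|F\|_+^2$ for
$F$ orthogonal to that space.

\smallskip\noindent
(B) Let $r\in\{3,4\}$. Let $A_0\in L^\infty_tH^6$ be a symmetric, uniformly positive
definite matrix, let $b_0,b_1\in L^\infty_tH^4$ and $\phi\in L^2_tH^{r-1}$. Then
$\pt_tV=\nabla\cdot(A_0\nabla V)+b_1\cdot\nabla V+b_0V+\phi$, $V(0)\in H^r$, has a
unique solution in $C_tH^r\cap L^2_tH^{r+1}$. This is the usual Galerkin method
\cite[Chapter 3]{LM} with the $H^r$ energy estimate.

\begin{lemma}\label{lem:ops}
There is $k(z)=C|z|^{-1}e^{-c|z|^2}$ such that
\begin{gather}
|KF|\le m\;k*|F/m|,\qquad |KF|\le\sqrt\mu\;k*|F/\sqrt\mu|,\label{ker}\\
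\|F^\perp\|_+^2\le C(F,\cL F),\label{gap}\\
|(Q_B(W,F),F)|\le C\|W\|_+\|F\|_+(F,\cL F)^{1/2}.\label{tri}
\end{gather}
\end{lemma}

\begin{proof}
With $n=(v-u)/|v-u|$, the classical formula for hard spheres
\cite[Section 7.2]{CIP} reads
\[
KF(v)=\int\Big(\frac{4\rho}{\sqrt{2\pi T}}\,\frac{e^{-(v\cdot n)^2/2T}}{|v-u|}
-2\pi|v-u|\mu(v)\Big)F(u)\,du .
\]
Multiply the kernel by $e^{b(|v|^2-|u|^2)}$, with $0<b<1/(2T)$. Since
$|v|^2-|u|^2=(v\cdot n)^2-(u\cdot n)^2$, the exponents of the two terms become
\[
-\big(\tfrac1{2T}-b\big)(v\cdot n)^2-b(u\cdot n)^2
\qquad\text{and}\qquad -\big(\tfrac1{2T}-b\big)|v|^2-b|u|^2 .
\]
Both are at most $-c|v-u|^2$, as $v\cdot n-u\cdot n=|v-u|$. The choices
$b=1/(4T_M)$ and $b=1/(4T)$ give \eqref{ker}.

Next,
\[
(F,\cL F)=(F,\cL_BF)+a\big\||v|^{1/2}(1-\Pi)F\big\|^2 .
\]
Write $F^\perp=F'+F''$, with $F'=(\xi\cdot v)\mu$ and $F''$ orthogonal to the null
space of $\cL_B$. By (A), the first term controls $\|F''\|_+^2$. Also
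$\|F'\|_+\le C\||v|^{1/2}F'\|$ and $F'=(1-\Pi)F-(1-\Pi)F''$. This proves
\eqref{gap}.

Finally let $\phi=F/\mu$, $\Delta\phi=\phi(v')+\phi(w')-\phi(v)-\phi(w)$ and
$d\sigma=|(v-w)\cdot\omega|\mu(v)\mu(w)\,dv\,dw\,d\omega$. The symmetries of a
collision give
\[
(Q_B(W,F),F)=\frac12\int\frac{W(v)}{\mu(v)}\,\phi(w)\,\Delta\phi\,d\sigma,\qquad
(F,\cL_BF)=\frac14\int(\Delta\phi)^2d\sigma .
\]
The Cauchy--Schwarz inequality and $|v-w|\le\jv\langle w\rangle$ yield \eqref{tri}.
\end{proof}

\begin{lemma}\label{lem:inv}
$\cL^{-1}$ is a bounded operator from $Y$ to $X$, and depends smoothly on
$U\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $X_0\subset X$ and $Y_0\subset Y$ be the subspaces where $[\,\cdot\,]=0$. They
do not depend on $U$. By \eqref{bil}, $\cL:X_0\to Y_0$ is bounded and smooth in
$U$, and by \eqref{gap} it is injective. Inversion is a smooth operation, so it
remains to prove surjectivity.

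Given $S\in Y_0$, the Lax--Milgram lemma and \eqref{gap} provide $F$ with
$\cL F=S$, $[F]=0$ and $\|F\|_+<\infty$. We show that $F\in X$. We have
$J^{-1}=\nu_\mu^{-1}\Pi+(\nu_\mu+a|v|)^{-1}(1-\Pi)$ and
\[
F=J^{-1}\big(S+\mathbf 1_{|v|\le N}KF\big)+J^{-1}\mathbf 1_{|v|>N}KF .
\]
The first term is in $X$, because $KF$ is bounded by \eqref{ker} and $k\in L^2$.
Since $k\in L^1$, the operator $J^{-1}\mathbf 1_{|v|>N}K$ has norm at most $C/N$
both on $X$ and on the larger space $L^2(\mu^{-1}dv)$. For large $N$, the Neumann
series thus represents $F$ and converges in $X$.
\end{proof}

\begin{remark}\label{rem:reg}
The hypothesis of \cite{EGLM} gives $\pt_t^\ell U\in L^\infty_tH^{4-\ell}$ for
$\ell\le2$. The matrix $A$ is smooth in $U$ and invertible, and \eqref{U} reads
$\Delta U=A^{-1}(\pt_tU-\nabla A\cdot\nabla U)$. The right side is bounded in $H^3$,
so $U$ is bounded in $H^5$. The time derivative of the right side is bounded in
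$H^2$, so $\pt_tU$ is bounded in $H^4$. The right side is then bounded in $H^4$,
and $U\in L^\infty_tH^6$.
\end{remark}

From now on $(\rho,T)$ is as in Theorem \ref{thm}. In particular $U$ is $C^1$ in
$(t,x)$, and its range is a compact subset of $\mathcal U$.

\begin{proposition}\label{prop:G}
The expansion exists on $[0,\bar t]$. For $\e\le1$,
\begin{equation}\label{G}
|G-\mu|\le C\e\,m,\qquad \|\mu^{-1/2}\cE\|_2\le C\e^2 .
\end{equation}
\end{proposition}

\begin{proof}
Assign to $\pt_x^\gamma U_j$ the degree $|\gamma|+j$. An expression of degree $n$ is
a finite sum of products of such factors, of total degree $n$, with coefficients
that are smooth functions of $U$. We eliminate time derivatives by \eqref{U} and
\eqref{Un}. By \eqref{bil} and Lemma \ref{lem:inv}, $F_n$ is then an expression of
degree $n$ with coefficients in $X$, and $g_2$ has degree $3$. The source
\eqref{res} is $\e^2$ times a sum of expressions of degree at most $5$ and of terms
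$Q_B(F_i,F_j)$, with coefficients bounded in $Y$.

The substitution $U_n=\Sigma^{1/2}V$ puts \eqref{Un} in the form (B), with
$A_0=\Sigma^{-1/2}\Theta\Sigma^{-1/2}$. Hence $U_1\in C_tH^4\cap L^2_tH^5$. As $H^3$
is an algebra, $g_2\in L^2_tH^3$, and so $U_2\in C_tH^3$. Thus every factor of
degree $d\le5$ lies in $C_tH^{5-d}$, and is bounded if $d\le3$. A product of degree
at most $5$ has at most one factor of degree larger than $3$, so it lies in
$L^\infty_tL^2_x$. This gives \eqref{G}.
\end{proof}

\subsection{The a priori estimates}

In the next proposition, scalar products and norms include an integration over
$\Omega$, so that $\|R\|=\|\mu^{-1/2}R\|_2$.

\begin{proposition}\label{prop:L2}
For every $\Lambda$ there is $C_\Lambda$ such that, for $\e$ small enough depending
on $\Lambda$, the following holds. If $F$ solves \eqref{main} on
$[0,t_1]\subset[0,\bar t]$ and $|F-\mu|\le\Lambda\e m$, then $R=F-G$ satisfies
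\[
\sup_{t\le t_1}\|R(t)\|\le C_\Lambda\big(\|R(0)\|+\e^3\big).
\]
\end{proposition}

\begin{proof}
Constants may depend on $\Lambda$. Put $W=F+G-2\mu$. Then $W$, $R$ and $R^\perp$
are bounded by $C\e m$, and
\[
\pt_tR+\e^{-1}v\cdot\nabla R+\e^{-2}\cL R=\e^{-2}Q_B(W,R)-\cE .
\]
Both $R/\sqrt\mu$ and its derivative along characteristics are square integrable,
so we may multiply by $R/\mu$ and integrate. With $\cD=(R,\cL R)$ and
$\Phi=(\pt_t+\e^{-1}v\cdot\nabla)\log\mu$, we obtain
\[
\frac12\frac d{dt}\|R\|^2+\e^{-2}\cD
=\e^{-2}(Q_B(W,R),R)-(\cE,R)-\frac12(\Phi R,R).
\]
By \eqref{gap}, $\|R\|_+\le C\|R\|+C\cD^{1/2}$. So \eqref{tri}, \eqref{G} and
$[\cE]=0$ give
\[
\e^{-2}|(Q_B(W,R),R)|\le C\e^{-1}\big(\|R\|\cD^{1/2}+\cD\big),\qquad
|(\cE,R)|=|(\cE,R^\perp)|\le C\e^2\cD^{1/2}.
\]
In the last term we insert $R=\bP R+R^\perp$. The function $\bP R$ is even in $v$
and $v\cdot\nabla\log\mu$ is odd, so the singular part of $(\Phi\bP R,\bP R)$
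vanishes. Since $|\Phi|\le C\e^{-1}\jv^3$,
\[
|(\Phi R,R)|\le C\|R\|^2+C\e^{-1}\|R\|\cD^{1/2}+C\e^{-1}(\jv^3R^\perp,R^\perp).
\]
Now $\jv^3\le\e^{-1/2}\jv+\e^5\jv^{23}$, as one sees by comparing $\e\jv^4$ with
$1$. Together with $|R^\perp|\le C\e m$, this bounds the last term by
$C\e^{-3/2}\cD+C\e^6$. For small $\e$, Young's inequality leaves
$\frac d{dt}\|R\|^2\le C\|R\|^2+C\e^6$, and Gronwall's lemma applies.
\end{proof}

For the pointwise bound we pass to the variables $\tau=t/\e^2$ and
$y=x/\e\in\R^3$, extending all functions periodically. Put
$\cT=\pt_\tau+v\cdot\nabla_y$ and $F=\mu+mh$. Then \eqref{main} becomes
\begin{equation}\label{h}
\cT h+(\nu_F+a|v|)h=a|v|\Pi h+g(h),\qquad
g(h)=\frac{K(mh)+Q^+(mh,mh)-\cT\mu}m .
\end{equation}
We have $|\cT\mu|\le C\e m$. Hence, if $|h|\le S\le\delta$ with $\delta$ small,
\eqref{bil} and \eqref{ker} give
\begin{equation}\label{g}
\nu_F\ge\nu_0\jv,\qquad |g(h)|\le k*|h|+C\jv S^2+C\e .
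\end{equation}
We also note that
\begin{equation}\label{beta}
\int_0^\infty a|v|\,e^{-(\nu_0\jv+a|v|)s}\,ds\le\beta:=\frac a{a+\nu_0}<1 .
\end{equation}

\begin{proposition}\label{prop:inf}
There are $\delta>0$ and $C_1\ge1$ such that the following holds for $\e\le1$. If
$F$ solves \eqref{main} on $[0,t_1]\subset[0,\bar t]$ and $S=\sup|h|\le\delta$, then
\[
S\le C_1\big(\sup|h(0)|+\e+\cM\big),\qquad
\cM^2=\sup_{t\le t_1,\,x}\ \e^{-3}\int_{|x'-x|\le\e}\int
\frac{(F-\mu)^2}\mu(t,x',v)\,dv\,dx' .
\]
\end{proposition}

\begin{proof}
Define
\[
q(\tau,y)=\int h^4\jv^{-4}dv\quad(q=0\text{ for }\tau<0),\qquad
E=\sup|h(0)|+S^2+\e .
\]
Since $\langle z\rangle k(z)\in L^{4/3}$, H\"older's inequality gives
$k*|h|\le C\jv q^{1/4}$. Put $\gamma=\nu_0\jv$. Integrating \eqref{h} along a
characteristic and using \eqref{g}, we get
\begin{multline}\label{duh}
|h(\tau,y,v)|\le e^{-(\gamma+a|v|)\tau}\sup|h(0)|\\
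+\int_0^\tau e^{-(\gamma+a|v|)s}
\Big(a|v|\,\Pi|h|+C\gamma\,(q^{1/4}+E)\Big)(\tau-s,y-sv,v)\,ds .
\end{multline}
Let $(Z_\ell)_{\ell\ge0}$ be a random broken line, parametrized by arc length, that
leaves the origin in the direction of $v$. Its segments have exponential lengths of
mean $1/a$, all directions after the first are uniform, and all these variables are
independent. Let $\theta$ be an independent exponential time of rate $\gamma$.
Iterate \eqref{duh} in the term $\Pi|h|$. The speed, and hence $\gamma$, never
changes. The $n$th iterate describes the paths with $n$ turns before time
$\min(\theta,\tau)$, and by \eqref{beta} the remainder is at most $\beta^nS$.
Therefore
\begin{equation}\label{FK}
|h(\tau,y,v)|\le CE+C\,\mathbb E_v\,q^{1/4}(\tau-\theta,y-Z_{|v|\theta}).
\end{equation}
Take fourth powers, use Jensen's inequality and integrate against $\jv^{-4}dv$. The
result is a closed inequality for $q$:
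\begin{equation}\label{conv}
q\le CE^4+C\,\kappa*q,\qquad
\kappa(\,\cdot\,)=\int\mathbb P_v\big((\theta,Z_{|v|\theta})\in\cdot\,\big)\jv^{-4}dv .
\end{equation}
Here $\kappa$ is a finite measure on $\R_+\times\R^3$ that depends only on $a$ and
$\nu_0$.

We claim that $\kappa$ is absolutely continuous. In polar coordinates for $v$, the
first direction of $Z$ becomes uniform as well, and for fixed $\theta$ the
integral over $|v|$ becomes an integral over $\ell=|v|\theta$. By Fubini's theorem
it is thus enough to show that $\int_0^\infty\mathbb P(Z_\ell\in\mathcal N)\,d\ell=0$
for every null set $\mathcal N\subset\R^3$. Each of the countably many segments
lies on a ray whose direction is uniform and independent of its starting point
$z$, and
\[
\int_{S^2}\int_0^\infty\mathbf 1_{\mathcal N}(z+\ell\omega)\,d\ell\,d\omega
=\int_{\mathcal N}\frac{dz'}{|z'-z|^2}=0 .
\]
The claim follows.

So $\kappa$ is the sum of a measure of arbitrarily small mass and a measure with a
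bounded, compactly supported density. As $q$ is bounded, the first part can be
absorbed in \eqref{conv}. Covering the support of the second by unit balls, we find
\[
\sup q\le CE^4+C\sup_{\tau,y}\int_{|z|\le1}q(\tau,y+z)\,dz .
\]
Splitting the integral that defines $q$ at $|v|=N$ gives
\[
q\le CN^{-1}S^4+C_NS^2\int(F-\mu)^2\mu^{-1}dv .
\]
Hence, by \eqref{FK},
\[
S^4\le CE^4+C\sup q\le CE^4+CN^{-1}S^4+C_NS^2\cM^2 .
\]
Fixing $N$ large, we obtain $S\le C(E+\cM)$. For small $\delta$ the term $S^2$ in
$E$ is absorbed.
\end{proof}

\subsection{The nonlinear problem}

It remains to construct the solution over one mean free time and to continue it.
We use the customary splitting into gain and loss, which preserves positivity.

\begin{lemma}\label{lem:loc}
After decreasing $\delta$, there are $\tau_0>0$ and $C_*\ge1$ with the following
property. Let $F(t_0)>0$ and $|F(t_0)-\mu(t_0)|\le rm$, with
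$C_*(r+\e)\le\delta$. Then \eqref{main} has a positive solution on
$[t_0,t_0+\e^2\tau_0]\cap[0,\bar t]$, and $|F-\mu|\le C_*(r+\e)m$.
\end{lemma}

\begin{proof}
Consider the Borel functions $h$ with $|h|\le C_*(r+\e)$ and $F=\mu+mh\ge0$. They
form a complete metric space for the supremum norm. Define $\tilde h$ by
integrating
\[
\cT\tilde h+(\nu_F+a|v|)\tilde h=a|v|\Pi h+g(h)
\]
along characteristics, with the prescribed initial value. Then
$\tilde F=\mu+m\tilde h$ solves
\[
\cT\tilde F+(\nu_F+a|v|)\tilde F=a|v|\Pi F+Q^+(F,F)\ge0,
\]
so $\tilde F>0$. By \eqref{g} and \eqref{beta},
\[
\sup|\tilde h|\le r+C\e+\beta'\sup|h|,\qquad \beta'=\beta+C\tau_0+C\delta .
\]
Choose $\tau_0$ and $\delta$ so that $\beta'<1$, and then $C_*=(1+C)/(1-\beta')$.
The map $h\mapsto\tilde h$ now preserves our space. A difference
$\tilde h_1-\tilde h_2$ solves the same equation with $F=F_{(1)}:=\mu+mh_1$, zero
initial value and source
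\[
a|v|\Pi(h_1-h_2)+g(h_1)-g(h_2)-\nu_{m(h_1-h_2)}\tilde h_2 .
\]
By \eqref{bil}, \eqref{ker} and \eqref{beta}, the map is Lipschitz with a constant
of the same form as $\beta'$, which we may also take smaller than $1$. Its fixed
point solves \eqref{h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{data} and \eqref{G} there is $C_2$, depending on $C_0$, such that
$|h(0)|\le C_2\e$. If this bound or positivity fails on a null set, we put
$F(0)=\mu(0)$ there. Writing $F-\mu=(G-\mu)+R$, we also have, for $\e<1/2$,
\[
\cM\le C_3\e+\e^{-3/2}\sup_t\|R(t)\| .
\]
Set $\Lambda_0=C_1(C_2+C_3+2)$ and $\Lambda=C_*(\Lambda_0+1)$. Choose $c_0$ and
$\e_0<1/2$ so that Proposition \ref{prop:L2} applies with this $\Lambda$, and
\[
\Lambda\e_0\le\delta,\qquad C_\Lambda(c_0+\e_0^{1/2})\le1 .
\]

Suppose that a positive solution with $|h|\le\Lambda_0\e$ exists on $[0,t_0]$. This
is true for $t_0=0$. Lemma \ref{lem:loc} extends it up to
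$t_1=\min(t_0+\e^2\tau_0,\bar t)$, with $|h|\le\Lambda\e$. Proposition
\ref{prop:L2} gives $\|R\|\le\e^{5/2}$ on $[0,t_1]$, hence $\cM\le(C_3+1)\e$.
Proposition \ref{prop:inf} then restores the bound $|h|\le\Lambda_0\e$ on
$[0,t_1]$. After finitely many steps we reach $\bar t$. Thus
$|F-\mu|\le\Lambda_0\e m$ on $[0,\bar t]$, and the $L^2$ estimate follows because
$m^2/\mu$ is uniformly integrable.
\end{proof}

\end{document}
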